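# Constrained von Neumann inequalities with norm constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Badea and Cassier showed that a compressed shift is extremal among Hilbert space contractions satisfying an equation $u(T)=0$. We replace the equation by $\|u(T)\|\le\varepsilon$, where $u$ is inner and $0<\varepsilon<1$. We prove that scalar compressed shifts remain extremal for all the radii $\omega_\rho$ of $T$ and of its Möbius transforms. As an application we find the exact maximum of the numerical radius under the constraints $\|T\|\le1$, $\|T^n\|\le\varepsilon$, for every $n$ and $\varepsilon$.

## 1. Background and results

Hilbert spaces are complex and separable. We write $S$ for the shift on $H^2$, possibly vector-valued. For an inner function $B$, let $S_B$ be the compression of $S$ to $K_B=H^2\ominus BH^2$. It is unitarily equivalent to $S^*|\operatorname{Ker}B(S^*)$. The radius associated with the Sz.-Nagy–Foiaş class $C_\rho$ is $\omega_\rho$. Thus $\omega_1$ is the norm and $w=\omega_2$ is the numerical radius.

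### Previous results

Extending work of Pták, Young and Sz.-Nagy, Badea and Cassier [BC, Theorems 2.2 and 3.3] proved constrained von Neumann inequalities such as
$$u(T)=0\quad\Longrightarrow\quad \omega_\rho(f(T))\le\omega_\rho(f(S_u)).$$
Here $T$ is a completely non-unitary (c.n.u.) contraction, $u$ is inner and $f$ is a polynomial. This contains the Haagerup–de la Harpe inequality [HH]: $w(T)\le\cos\frac{\pi}{n+1}$ if $T^n=0$. See [BB] for a survey, and [Ga, GP] for later work on $w(S_u)$.

For norm constraints, [BC, Proposition 6.4] gives a qualitative stability statement. The basic quantitative problem is to find
$$M_n(\varepsilon)=\sup\{w(T):\|T\|\le1,\ \|T^n\|\le\varepsilon\}.$$
The estimates known to me are the following.

* Badea and Cassier [BC, Theorem 6.5], using a result of Janssen, proved
$$M_n(\varepsilon)\le\cos\frac{\pi}{n+1}+3\Big[\pi\cos^4\frac{\pi}{2(n+1)}\Big]^{1/3}\Big(\frac{\varepsilon}{n+1}\Big)^{2/3}.\tag{1}$$
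Popescu [Po, §7] used the same tool in several variables. An and Pan [AP, Lemma 6] recently proved a related asymptotic statement for large $n$.
* Bhunia's inequality [Bh] gives $M_n(\varepsilon)^n\le1-2^{1-n}(1-\varepsilon)$.
* Kittaneh [Ki] proved $w(T)\le\frac12(\|T\|+\|T^2\|^{1/2})$. The refinement of Abu-Omar and Kittaneh [AK], with $\|T^*T+TT^*\|\le\|T\|^2+\|T^2\|$, gives $M_2(\varepsilon)\le\frac12\sqrt{1+3\varepsilon}$.

To my knowledge, $M_n(\varepsilon)$ was not known for any $n\ge2$ and $0<\varepsilon<1$.

### New results

Let $u$ be a nonconstant inner function and $0<\varepsilon<1$. Put $V=\{z\in\mathbb D:|u(z)|\le\varepsilon\}$, and let

* $\mathcal C(u,\varepsilon)$ be the class of c.n.u. contractions $T$ with $\|u(T)\|\le\varepsilon$;
* $\mathcal B(u,\varepsilon)$ be the set of nonconstant finite Blaschke products $B$ with $S_B\in\mathcal C(u,\varepsilon)$.

For $\alpha,\gamma\in\mathbb R$ and $\beta\in\mathbb C$, write
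$$\sigma(z,\zeta)=\alpha+\beta z+\bar\beta\bar\zeta+\gamma z\bar\zeta,\qquad \sigma[T]=\alpha I+\beta T+\bar\beta T^*+\gamma TT^*.$$

**Theorem 1.** *If $\sigma[S_B]\ge0$ for all $B\in\mathcal B(u,\varepsilon)$, then $\sigma[T]\ge0$ for all $T\in\mathcal C(u,\varepsilon)$. Consequently, for every $\rho>0$ and every Möbius map $m$ with pole outside $\overline V$,*
$$\sup_{T\in\mathcal C(u,\varepsilon)}\omega_\rho(m(T))=\sup_{B\in\mathcal B(u,\varepsilon)}\omega_\rho(m(S_B)).\tag{2}$$
*If $u$ is a Blaschke product of degree $n$, it suffices to use $B$ of degree $n$, and the supremum is attained by an $n\times n$ compressed shift.*

This covers $w(T)$, all $\omega_\rho(T)$, and resolvent norms. Some restriction on $m$ is necessary: (2) fails for a polynomial of degree four (Example 5). For arbitrary functions and all admissible radii of [BC], the extremal operators are vector-valued models (Proposition 4). That statement is a routine use of commutant lifting; the substance of Theorem 1 is the reduction to multiplicity one. We do not treat the several-variable setting of [BC].

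Let $L_j=L_j(\cos\theta)$ denote the Legendre polynomials. Put $a_j=L_j$ for $j\ge0$ and $a_j=\varepsilon L_{-j-1}$ for $j<0$. Let $\Delta_n(\theta,\varepsilon)$ be the determinant with the $n+1$ rows
$$(a_{j-k})_{k=0}^n\quad(0\le j\le n-1),\qquad \Big(\cos\big((k-\tfrac{n-1}2)\theta\big)\Big)_{k=0}^n.$$

**Theorem 2.** *Let $n\ge2$, $0<\varepsilon<1$ and $\theta_0=\pi/(n+1)$.*

**(a)** *$M_n(\varepsilon)=\cos\theta_*$, where $\theta_*$ is the smallest positive zero of $\Delta_n(\cdot,\varepsilon)$.*

**(b)** *We have*
$$M_n(\varepsilon)\le\cos\frac{\pi(1-\varepsilon)}{n+1+(n-1)\varepsilon}\le\cos\frac\pi{n+1}+\frac{2\pi^2n}{(n+1)^3}\,\varepsilon.$$

**(c)** *For fixed $n$, as $\varepsilon\to0$,*
$$M_n(\varepsilon)=\cos\theta_0+\varepsilon\,\frac{2\sin^2\theta_0}{n+1}\sum_{j=0}^{n-1}L_j(\cos\theta_0)^2+O(\varepsilon^2).$$

**(d)** *Every operator $T\ne0$ satisfies*
$$w(T)\le\|T\|-\frac{\|T\|^2-\|T^2\|}{\|T\|+\sqrt{\|T\|^2+\|T^2\|}}.$$
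*For every possible pair of values of $\|T\|$ and $\|T^2\|$, some $2\times2$ matrix gives equality.*

Part (b) is stronger than (1) for all $n\geq 2$ and $0<\varepsilon<1$, because
$$2\pi^2n(n+1)^{-7/3}<3.1<3[\pi\cos^4(\pi/6)]^{1/3}.$$
It replaces the error $(\varepsilon/n)^{2/3}$ by $\varepsilon/n^2$, and (c) shows that this order is optimal.

To prove Theorem 1, we maximize over scalar models only. We then turn the first-order condition at a maximizer into an identity that proves the bound for all operators. The use of hereditary sums of squares goes back to Agler. The truncated square root in §6 is modelled on Landau's treatment of partial sums of bounded analytic functions.

## 2. Preliminaries

Let $\mathcal S$ be the closed unit ball of $H^\infty$. Integrals $\int_{\mathbb T}$ use normalized arc length.

For a polynomial $F$ with an *assigned degree* $k\ge\deg F$, put $F^\sharp(z)=z^k\overline{F(1/\bar z)}$. Assigned degrees add under multiplication, and $FF^\sharp=z^k|F|^2$ on $\mathbb T$. A Blaschke product of degree $d\ge0$ can be written as $q^\sharp/q$, where $q$ has assigned degree $d$ and no zeros in $\overline{\mathbb D}$. We write $f_1\equiv f_2\pmod P$ if $(f_1-f_2)/P$ is holomorphic near the zeros of $P$.

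Let $P$ be monic of degree $n$ with all zeros in $\mathbb D$. Put $B=P/P^\sharp$ and $C=S_B$, and let $\Pi$ be the orthogonal projection onto $K_B$. We use these standard facts.

* $K_B=\{F/P^\sharp:\deg F<n\}$, and $P$ is the characteristic polynomial of $C$.
* $I-CC^*=e\otimes e$, where $e=\Pi1$, and $e,Ce,\dots,C^{n-1}e$ is a basis of $K_B$.
* (Sarason [Sa].) If $\|f(C)\|\le1$, then $f\equiv g\pmod P$ for some $g\in\mathcal S$. If $\|f(C)\|=1$, then $g$ is a Blaschke product of degree at most $n-1$.

Until the end of §4, $u=U/U^\sharp$ is a Blaschke product of degree $n$, with $U$ monic. For $g\in\mathcal S$, Rouché's theorem shows that $u-\varepsilon g$ has exactly $n$ zeros in $\mathbb D$. They lie in the compact set $V$. Let $P_g$ be the monic polynomial with these zeros, and put $B_g=P_g/P_g^\sharp$.

Since $u(S_{B_g})=\varepsilon g(S_{B_g})$, we have $B_g\in\mathcal B(u,\varepsilon)$. The family $\{P_g:g\in\mathcal S\}$ is compact, by the theorems of Montel and Hurwitz.

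## 3. A positivity certificate

Given $\sigma$, put $Q(z)=\beta z^2+(\alpha+\gamma)z+\bar\beta$. Then $Q=Q^\sharp$, and on $\mathbb T$ we have $\sigma_0(z):=\sigma(z,z)=Q(z)/z$.

**Lemma 3.** *Let $n\ge2$ and $0\le d\le n-1$, and let $P,B,C$ be as in §2. Let $q,t$ be polynomials of assigned degree $d$ without zeros in $\overline{\mathbb D}$. Let $p$ be a polynomial of assigned degree $n-1-d$ without zeros in $\mathbb D$. Suppose that $\sigma[C]\ge0$ and*
$$Uq-\varepsilon U^\sharp q^\sharp=Pt,\tag{3}$$
$$Q\,q\,t\,p\,p^\sharp\equiv-\varepsilon U^\sharp P^\sharp\pmod P.\tag{4}$$
*Then $\sigma[T]\ge0$ for every $T\in\mathcal C(u,\varepsilon)$.*

**Proof.** Put $h=tp$ and $g=q^\sharp/q$. By (3), $u(C)=\varepsilon g(C)$.

*Step 1: an operator identity.* If $f\in K_B$ and $f(0)=0$, then $C^*f=f/z$ and $CC^*f=f$. Hence
$$\sigma[C]f=\Pi(\sigma_0f).\tag{5}$$
Taking $f=z/P^\sharp$ shows that $\sigma_0\ge0$ at some point of $\mathbb T$.

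Reflecting (3) gives $U^\sharp q^\sharp-\varepsilon Uq=P^\sharp t^\sharp$. Therefore
$$(1-\varepsilon^2)Uq=Pt+\varepsilon P^\sharp t^\sharp.$$
Multiply (4) by $(1-\varepsilon^2)U$, substitute this relation, and cancel $\varepsilon P^\sharp$. We find that $P$ divides
$$Z=Qhh^\sharp+(1-\varepsilon^2)UU^\sharp.$$
Write $Z=PZ_1$. Since $Z=Z^\sharp$ in assigned degree $2n$, also $Z=P^\sharp Z_1^\sharp$. Thus $P$ divides $Z_1^\sharp$, and $Z=\kappa PP^\sharp$ for a constant $\kappa$. On $\mathbb T$ this reads
$$\sigma_0|h|^2+(1-\varepsilon^2)|U|^2=\kappa|P|^2.$$
Evaluating where $\sigma_0\ge0$ gives $\kappa>0$.

It follows that the polynomial
$$h(z)\overline{h(\zeta)}\sigma(z,\zeta)+U(z)\overline{U(\zeta)}-\varepsilon^2U^\sharp(z)\overline{U^\sharp(\zeta)}-\kappa P(z)\overline{P(\zeta)}$$
in $z,\bar\zeta$ vanishes when $z\bar\zeta=1$. Its degree in each variable is at most $n$, so it equals $(1-z\bar\zeta)\sum_{j,l=0}^{n-1}A_{jl}z^j\bar\zeta^l$ for some matrix $A$. Replacing $z^j\bar\zeta^l$ by $X^jX^{*l}$, we obtain for every contraction $X$
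$$\begin{aligned}h(X)\sigma[X]h(X)^*={}&U^\sharp(X)\big(\varepsilon^2I-u(X)u(X)^*\big)U^\sharp(X)^*+\kappa P(X)P(X)^*\\&+\sum_{j,l}A_{jl}X^j(I-XX^*)X^{*l}.\end{aligned}\tag{6}$$

*Step 2: an inequality for $C$.* With $H=h/U^\sharp$, we claim that
$$H(C)\sigma[C]H(C)^*\ge\varepsilon^2\big(I-g(C)g(C)^*\big).\tag{7}$$
At $\xi\in K_B$, the quadratic form of the right side equals $\varepsilon^2$ times the squared norm of the projection of $\xi$ onto $K_g$. If $d=0$, there is nothing to prove.

Otherwise let $\varphi=r/q$ be any element of $K_g$, where $r$ has assigned degree $d-1$. Put
$$f=\frac{zrp^\sharp}{P^\sharp}\in K_B.$$
Then $f(0)=0$ and $\sigma_0f=Qrp^\sharp/P^\sharp\in H^\infty$. By (5) and (4),
$$H(C)\sigma[C]f=\Pi\Big(\varphi\,\frac{Qqtpp^\sharp}{U^\sharp P^\sharp}\Big)=-\varepsilon\Pi\varphi.\tag{8}$$
Using (5), then (4) with Cauchy's theorem, and then (3), we also get
$$\begin{aligned}\langle\sigma[C]f,f\rangle&=\frac1{2\pi i}\oint_{\mathbb T}\frac{Qpp^\sharp rr^\sharp}{PP^\sharp}\,dz=-\frac1{2\pi i}\oint_{\mathbb T}\frac{\varepsilon U^\sharp rr^\sharp}{qtP}\,dz\\&=-\int_{\mathbb T}|\varphi|^2\frac{\varepsilon g}{u-\varepsilon g}=\int_{\mathbb T}|\varphi|^2\Big(1-\frac1{1-\varepsilon g\bar u}\Big).\end{aligned}$$
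The left side is real and $\operatorname{Re}(1-\varepsilon g\bar u)^{-1}>0$. Hence $\langle\sigma[C]f,f\rangle\le\|\varphi\|^2$. Now (8) and the Cauchy–Schwarz inequality for $\sigma[C]\ge0$ give
$$\varepsilon|\langle\xi,\varphi\rangle|=|\langle H(C)^*\xi,\sigma[C]f\rangle|\le\langle\sigma[C]H(C)^*\xi,H(C)^*\xi\rangle^{1/2}\|\varphi\|.$$
Taking the supremum over unit vectors $\varphi\in K_g$ proves (7).

*Step 3: conclusion.* Put $X=C$ in (6). Since $P(C)=0$, inequality (7) says that
$$\sum_{j,l}A_{jl}\,(C^je)\otimes(C^le)\ge0.$$
The vectors $C^je$ form a basis, so $A$ is positive semidefinite.

Now put $X=T\in\mathcal C(u,\varepsilon)$. All three terms on the right of (6) are positive. The spectrum of $T$ lies in $V\subset\mathbb D$, where $h$ has no zeros. Thus $h(T)$ is invertible and $\sigma[T]\ge0$. ∎

## 4. Theorem 1 for finite Blaschke products

Assume that $\sigma[S_{B_g}]\ge0$ for all $g\in\mathcal S$. We prove that $\sigma[T]\ge0$ on $\mathcal C(u,\varepsilon)$.

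### Reductions

Every $\mu\in V$ is a zero of $P_g$ for some constant $g$. Testing on an eigenvector of $S_{B_g}^*$ gives $\sigma(\mu,\mu)\ge0$. As $V$ is infinite, the $2\times2$ coefficient matrix of $\sigma$ cannot be nonzero and negative semidefinite. If it is positive semidefinite, the assertion is trivial. So we may assume
$$\sigma(z,\zeta)=D(z)\overline{D(\zeta)}-N(z)\overline{N(\zeta)},$$
with $N,D$ linearly independent polynomials of assigned degree one.

On $V$ we have $|N|\le|D|$, so $D$ has no zero there. Put $m=N/D$. For an operator $X$ with spectrum in $V$, the condition $\sigma[X]\ge0$ is equivalent to $\|m(X)\|\le1$.

If $n=1$, von Neumann's inequality for $u(T)/\varepsilon$ gives $\|m(T)\|\le\max_V|m|\le1$. Assume from now on that $n\ge2$.

Choose $g\in\mathcal S$ maximizing $\|m(S_{B_g})\|$. The maximum lies in $(0,1]$. Dividing $N$ by it only strengthens the assertion, so we assume it equals $1$. Put $P=P_g$ and $B=B_g$.

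By Sarason's theorem, $m\equiv Y^\sharp/Y\pmod P$, where $Y$ has assigned degree at most $n-1$ and no zeros in $\overline{\mathbb D}$. If $NY-DY^\sharp=0$, then $m$ is an automorphism of $\mathbb D$, and $\|m(T)\|\le1$ for every contraction. Otherwise, comparing degrees shows that $Y$ has assigned degree $n-1$ and
$$NY-DY^\sharp=\eta P,\qquad\eta\in\mathbb C\setminus\{0\}.\tag{9}$$
Reflection gives $N^\sharp Y^\sharp-D^\sharp Y=\bar\eta P^\sharp$. Since $Q=DD^\sharp-NN^\sharp$, eliminating $Y^\sharp$ yields $-QY=\eta N^\sharp P+\bar\eta DP^\sharp$. Hence $Q$ and $P$ have no common zero, and
$$\frac{Y}{DP^\sharp}\equiv-\frac{\bar\eta}{Q}\pmod P.\tag{10}$$

### The first variation

Let $\Gamma$ consist of small disjoint circles about the distinct zeros of $P$, with no zero of $DQ$ on or inside them. Define a nonzero functional on $H^\infty$ by
$$\Lambda(f)=-\frac1{2\pi i}\oint_\Gamma\frac{f}{Q\,(u-\varepsilon g)}\,dz.\tag{11}$$

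Fix $\psi\in\mathcal S$. For small $\tau\ge0$, put $P_\tau=P_{g+\tau(\psi-g)}$ and let $C_\tau$ be the corresponding compressed shift. The power sums of the zeros of $P_\tau$ are contour integrals depending analytically on $\tau$. Hence $P_\tau=P+\tau\dot P+O(\tau^2)$. The quotient $(u-\varepsilon g-\varepsilon\tau(\psi-g))/P_\tau$ is holomorphic and zero-free inside $\Gamma$. Its logarithmic derivative at $\tau=0$ shows that
$$\frac{\dot P}{P}+\frac{\varepsilon(\psi-g)}{u-\varepsilon g}\quad\text{is holomorphic inside }\Gamma.\tag{12}$$

The vectors $x_\tau=Y/P_\tau^\sharp$ and $x'_\tau=Y^\sharp/P_\tau^\sharp$ have the same norm. For $f$ holomorphic on and inside $\Gamma$,
$$\langle f(C_\tau)x_\tau,x'_\tau\rangle=\frac1{2\pi i}\oint_\Gamma\frac{fY^2}{P_\tau P_\tau^\sharp}\,dz.$$
Indeed, this holds for polynomials by integration over $\mathbb T$, and both sides depend only on $f$ modulo $P_\tau$. For $f=Y^\sharp/Y$, the value is $\|x_\tau\|^2$.

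By (9), $m=Y^\sharp/Y+\eta P/(DY)$. On $\Gamma$ we have $P/P_\tau=1-\tau\dot P/P+O(\tau^2)$, and $Y/(DP_\tau^\sharp)$ is holomorphic inside $\Gamma$. Therefore, by (10) and (12),
$$\begin{aligned}\langle m(C_\tau)x_\tau,x'_\tau\rangle&=\|x_\tau\|^2-\frac{\tau\eta}{2\pi i}\oint_\Gamma\frac{Y}{DP^\sharp}\frac{\dot P}{P}\,dz+O(\tau^2)\\&=\|x_\tau\|^2+\tau\varepsilon|\eta|^2\Lambda(\psi-g)+O(\tau^2).\end{aligned}$$
By maximality, the left side has modulus at most $\|x_\tau\|^2$. Hence $\operatorname{Re}\Lambda(\psi)\le\operatorname{Re}\Lambda(g)$ for all $\psi\in\mathcal S$. That is,
$$\Lambda(g)=\|\Lambda\|>0.$$

### Construction of the certificate

Choose a polynomial $F_0\equiv-B/(Q(u-\varepsilon g))\pmod P$. Then $\Lambda(f)=\int_{\mathbb T}fz\bar BF_0$. By $H^1$–$H^\infty$ duality [Gar, Ch. IV], the coset $z\bar BF_0+H^1_0$ contains an element whose $L^1$ norm is $\|\Lambda\|$. Write it as $z\bar BF$ with $F\in H^1$. The equality $\Lambda(g)=\|F\|_1$ forces
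$$gz\bar BF=|F|\quad\text{a.e. on }\mathbb T.$$
In particular, $g$ is inner.

Factor $F=yy_1$, where $y$ is outer, $|y|^2=|F|$ and $y_1\in H^2$. Then $\bar By=\overline{zgy_1}$ and $\bar Bgy=\overline{zy_1}$. So both $y$ and $gy$ belong to $K_B$.

It follows that $g$ is rational. Write $g=q^\sharp/q$ as in §2, with $d=\deg g=\deg q^\sharp$. Both $P^\sharp y$ and $P^\sharp gy$ are polynomials of degree less than $n$, and $q,q^\sharp$ are coprime. Hence
$$y=\frac{qp}{P^\sharp},\qquad\deg p\le n-1-d.$$
Since $y$ is outer, $p$ has no zeros in $\mathbb D$.

The zeros in $\overline{\mathbb D}$ of the polynomial $Uq-\varepsilon U^\sharp q^\sharp=U^\sharp q(u-\varepsilon g)$ are exactly those of $P$. This gives (3), with $\deg t\le d$ and $t$ zero-free in $\overline{\mathbb D}$.

Finally, $z\bar BF=\bar g|y|^2=zq^2pp^\sharp/(PP^\sharp)$ on $\mathbb T$. Comparing with (11), we get
$$\oint_\Gamma f\,\frac{q^2pp^\sharp}{PP^\sharp}\,dz=-\oint_\Gamma f\,\frac{U^\sharp q}{QtP}\,dz$$
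for all polynomials $f$. Thus $Qqtpp^\sharp\equiv-U^\sharp P^\sharp\pmod P$. Replacing $p$ by $\sqrt\varepsilon\,p$ gives (4). Lemma 3 now shows that $\sigma[T]\ge0$ on $\mathcal C(u,\varepsilon)$. ∎

## 5. General inner functions and general radii

A radius is *admissible* in the sense of [BC] if it is unitarily invariant, does not increase under restriction to invariant subspaces, and is unchanged by ampliation.

**Proposition 4.** *Let $\phi\in H^\infty$ and $\varepsilon\ge0$. Let $T$ be a contraction with $T^k\to0$ strongly and $\|\phi(T)\|\le\varepsilon$. Then there is an operator-valued analytic function $G$, with $\|G\|_\infty\le1$, such that $T$ is unitarily equivalent to the restriction of*
$$X_G=S^*\,|\,\operatorname{Ker}\big(\phi(S^*)-\varepsilon M_G^*\big)$$
*to an invariant subspace. Hence $\omega(f(T))\le\omega(f(X_G))$ for every admissible radius $\omega$ and every $f\in H^\infty$. Each $X_G$ satisfies the hypotheses imposed on $T$.*

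**Proof.** By [SF], we may write $T=S^*|\mathcal H$ for a shift of some multiplicity. Write $\phi(T)=\varepsilon W$, with $W$ a contraction commuting with $T$. By the commutant lifting theorem [SF], $W$ extends to a contraction commuting with $S^*$. This extension has the form $M_G^*$, so $\mathcal H$ lies in the stated kernel. Conversely, $\phi(X_G)$ is a restriction of $\varepsilon M_G^*$. ∎

For $\varepsilon=0$ this is the disc case of [BC, Theorem 2.2].

### End of the proof of Theorem 1

Let $u$ be any nonconstant inner function. Suppose that $\sigma[S_B]\ge0$ on $\mathcal B(u,\varepsilon)$, and let $T\in\mathcal C(u,\varepsilon)$.

The minimal isometric dilation of $T$ is $S\oplus W$, with $W$ an absolutely continuous unitary. For $x$ in the space of $T$, we have $u(S\oplus W)^{*k}x=u(T)^{*k}x\to0$. Since $u(W)$ is unitary, $x$ has no component in the space of $W$. Thus $T^{*k}\to0$ strongly.

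Apply Proposition 4 to $T^*$ and $\phi(z)=\overline{u(\bar z)}$, obtaining $G$. For an inner function $v$ and $0<\delta<1$, put $E=M_v-\delta M_G$, and let $\Pi_{v,\delta}$ be the projection onto the $S^*$-invariant space $\operatorname{Ker}E^*$. If $X$ is the compression of $S$ to an $S^*$-invariant space, then $\sigma[X]$ is the compression of $\sigma[S]$. So it suffices to prove
$$\Pi_{u,\varepsilon}\,\sigma[S]\,\Pi_{u,\varepsilon}\ge0.\tag{13}$$
Since $E$ is bounded below by $1-\delta$,
$$\Pi_{v,\delta}=I-E(E^*E)^{-1}E^*.\tag{14}$$

Fix $0<\delta<\varepsilon$. By Frostman's theorem [Gar, Ch. II], there is a nonconstant Blaschke product $v$ with $\|u-v\|_\infty\le\varepsilon-\delta$. Let $v_k$ be its finite partial products, normalized so that $v_k\to v$ in $H^2$.

For $B\in\mathcal B(v_k,\delta)$ we have $\|u(S_B)\|\le\|v_k(S_B)\|+\varepsilon-\delta\le\varepsilon$. Hence $\sigma[S_B]\ge0$. The compression of $S$ to the range of $\Pi_{v_k,\delta}$ belongs to $\mathcal C(v_k,\delta)$. So §4 gives
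$$\Pi_{v_k,\delta}\,\sigma[S]\,\Pi_{v_k,\delta}\ge0.$$
As $k\to\infty$, we have $M_{v_k}\to M_v$ and $M_{v_k}^*\to M_v^*$ strongly. By (14), $\Pi_{v_k,\delta}\to\Pi_{v,\delta}$ strongly. As $\delta\uparrow\varepsilon$, (14) also gives $\Pi_{v,\delta}\to\Pi_{u,\varepsilon}$ in norm. This proves (13), and with it the first assertion of Theorem 1.

Next, every $X\in\mathcal C(u,\varepsilon)$ has spectrum in $\overline V$. Indeed, if $\lambda\in\overline{\mathbb D}\setminus\overline V$, then $u$ is analytic at $\lambda$ and $|u(\lambda)|>\varepsilon$. So $X-\lambda$ is a commuting factor of the invertible operator $u(X)-u(\lambda)$.

By [SF], and since $C_\rho$ is closed under adjoints, an operator $Z$ belongs to $C_\rho$ exactly when
$$I-(1-\tfrac1\rho)(\lambda Z+\bar\lambda Z^*)+(1-\tfrac2\rho)|\lambda|^2ZZ^*\ge0\qquad(|\lambda|\le1).$$
Put $Z=m(X)/r$, where $m=N/D$. Multiply by $D(X)$ on the left and by $D(X)^*$ on the right. This shows that $\omega_\rho(m(X))\le r$ is equivalent to a family of conditions $\sigma[X]\ge0$, and (2) follows.

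If $u$ has degree $n$, then §4 used only the compact family $\{B_g\}$. The supremum over this family is attained, since $\omega_\rho$ is continuous on matrices. ∎

**Example 5.** *For $u=z^2$, any $0<\varepsilon<1$ and $\rho=1$, identity (2) fails if $m$ is replaced by $f(z)=z+z^4/\varepsilon^2$.*

Let $T$ be the backward shift on the four-dimensional space of pairs of sequences satisfying
$$x_{k+2}=\varepsilon y_k,\qquad y_{k+2}=\varepsilon x_{k+1}\qquad(k\ge0).$$
Then $T^4=\varepsilon^2T$, so these pairs lie in $\ell^2\oplus\ell^2$. We have $T^2(x,y)=\varepsilon(y,S^*x)$, so $\|T^2\|\le\varepsilon$. A nonzero pair with $x_0=y_0=0$ shows that $\|T\|=1$. Thus $\|f(T)\|=2$.

Now let $C=S_B$ with $B\in\mathcal B(z^2,\varepsilon)$. The operator $I-C^2C^{*2}$ is invertible and has rank at most two. So $\deg B\le2$, and these $B$ form a compact family. By Sarason's theorem, $W=C^2/\varepsilon$ equals $g(C)$ for some $g\in\mathcal S$.

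If $\|f(C)\|=2$, some unit vector $x$ satisfies $Cx=W^2x$ and $\|W^2x\|=1$. Then $x,Wx\in\operatorname{Ker}(I-W^*W)$. Either these vectors are dependent or $W$ is unitary, and in both cases $W$ has a unimodular eigenvalue. By the maximum principle, $g$ is a unimodular constant. Then $Cx=g^2x$, which is impossible. Hence $\sup_B\|f(S_B)\|<2$.

## 6. Proof of Theorem 2

Now $u=z^n$. Any contraction with $\|T^n\|<1$ is c.n.u. By rotation invariance, $M_n(\varepsilon)$ is the least $c$ such that $\operatorname{Re}T\le cI$ on $\mathcal C(z^n,\varepsilon)$.

For a finite Blaschke product $B$ with zeros $\mu_j$, put
$$\Phi_B(\theta)=2\theta+\sum_j\int_{-\theta}^{\theta}\operatorname{Re}\frac{e^{is}+\mu_j}{e^{is}-\mu_j}\,ds.$$
This is the increase of $\arg(zB)$ along the arc $|s|\le\theta$, and it is strictly increasing in $\theta$. The next lemma is a form of the known Poncelet property of compressed shifts [GW].

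**Lemma 6.** *The largest eigenvalue of $\operatorname{Re}S_B$ is $\cos\theta$, where $\Phi_B(\theta)=2\pi$.*

**Proof.** All eigenvalues lie in $(-1,1)$. For $x\in K_B$ there is a scalar $\lambda$ with
$$(z+\bar z)x-(S_B+S_B^*)x=x(0)\bar z+\lambda B.$$
An eigenvector for $\cos\theta$ therefore satisfies $(z^2-2z\cos\theta+1)x=x(0)+\lambda zB$. So $zB$ takes the same value at $e^{i\theta}$ and $e^{-i\theta}$. Conversely, if it takes the value $b$ at both points, then $(zB-b)/(z^2-2z\cos\theta+1)$ is an eigenvector in $K_B$. Thus the eigenvalues are the numbers $\cos\theta$ with $0<\theta<\pi$ and $\Phi_B(\theta)\in2\pi\mathbb Z$. ∎

### Proof of (b)

Fix $g\in\mathcal S$ and $\theta>0$. For $\lambda\in\mathbb D$, form the sum in the definition of $\Phi$ over the $n$ zeros of $z^n-\lambda g$ in $\mathbb D$. By the residue formula, this is a positive harmonic function of $\lambda$. Its value at $0$ is $2n\theta$. Harnack's inequality gives
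$$\Phi_{B_g}(\theta)\le2\theta\Big(1+n\frac{1+\varepsilon}{1-\varepsilon}\Big).$$
By Lemma 6, $\operatorname{Re}S_{B_g}\le(\cos\theta_1)I$, where $\theta_1=\pi(1-\varepsilon)/(n+1+(n-1)\varepsilon)$. By §4, $M_n(\varepsilon)\le\cos\theta_1$. Finally,
$$\cos\theta_1-\cos\theta_0\le\theta_0(\theta_0-\theta_1)\le\frac{2n\theta_0^2}{n+1}\,\varepsilon.\qquad∎$$

### Proof of (a)

We construct the data of Lemma 3 explicitly. In Steps 1 and 2 we also allow $\varepsilon=0$. Put $c=\cos\theta$ and $R(z)=(1-2cz+z^2)^{1/2}$, with $R(0)=1$. We use the generating function and, for $0<\theta<\pi$, the Mehler–Dirichlet formula [Sz]:
$$\frac1{R(z)}=\sum_{j\ge0}L_jz^j,\qquad L_j=\int_{-\theta}^{\theta}e^{i(j+1/2)s}\,d\nu(s),\qquad d\nu(s)=\frac{ds}{\pi\sqrt{2\cos s-2c}}.\tag{15}$$

*Step 1: the polynomials.* Define a real monic polynomial $P=\sum_{k=0}^np_kz^k$ by
$$\sum_{k\le j}L_{j-k}p_k+\varepsilon\sum_{k>j}L_{k-j-1}p_k=0\qquad(0\le j<n).\tag{16}$$
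This system has a unique solution for $0\le\theta<\pi$. For $\theta=0$, all $L_j$ equal $1$, and subtracting consecutive equations gives $P=z^n-\varepsilon$.

For $\theta>0$, the matrix $(a_{j-k})_{j,k<n}$ is Toeplitz with integrable symbol
$$\frac1{R(z)}+\frac{\varepsilon}{zR(\bar z)}.$$
Since $(zR(\bar z))^2=R(z)^2$ on $\mathbb T$, this symbol equals $(1\pm\varepsilon)/R(z)$ almost everywhere, with a sign depending on $z$. Also $\operatorname{Re}(1/R)>0$, because $R=(1-e^{i\theta}z)^{1/2}(1-e^{-i\theta}z)^{1/2}$. So the matrix has positive definite real part and is invertible.

Thus $P$ depends analytically on $(\theta,\varepsilon)$. A column operation shows that $\Delta_n$ is a nonvanishing multiple of
$$J(\theta,\varepsilon)=\sum_{k=0}^np_k\cos\big((k-\tfrac{n-1}2)\theta\big)=\operatorname{Re}\big(e^{-i(n-1)\theta/2}P(e^{i\theta})\big).$$

Let $t$ be the Taylor polynomial of $P^\sharp/R$ of assigned degree $n-1$, so that $t(0)=1$. The coefficient of $z^j$ in $t^\sharp$ is $t_j^\sharp=\sum_{k>j}L_{k-j-1}p_k$. Hence the definition of $t$ and (16) say that
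$$P^\sharp\equiv Rt,\qquad P\equiv-\varepsilon Rt^\sharp\pmod{z^n}.\tag{17}$$
The polynomial $PP^\sharp+\varepsilon R^2tt^\sharp$ is therefore divisible by $z^n$. It equals its own reflection in degree $2n$. So, for a constant $K$,
$$PP^\sharp+\varepsilon R^2tt^\sharp=Kz^n,\qquad|P(e^{is})|^2+2\varepsilon(\cos s-c)|t(e^{is})|^2=K.\tag{18}$$
If $\theta>0$, taking $|s|<\theta$ with $P(e^{is})\ne0$ shows that $K>0$.

When all zeros of $P$ lie in $\mathbb D$, put $B=P/P^\sharp$. Then $P(1)>0$, and the continuous argument of $e^{-ins/2}P(e^{is})$ is half that of $B(e^{is})$. It is odd and increasing in $s$, and equals $(\Phi_B(\theta)-2\theta)/4$ at $s=\theta$. In particular,
$$J(\theta,\varepsilon)=|P(e^{i\theta})|\cos\big(\Phi_B(\theta)/4\big).\tag{19}$$

*Step 2: if $0<\theta\le\theta_0$, all zeros of $P$ lie in $\mathbb D$, and $\Phi_B(\theta)\le2\pi$, then $t$ has no zero on $\mathbb T$.*

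First let $|x|\le\theta$. By (15), (16) and the evenness of $\nu$,
$$(1-\varepsilon)t_j^\sharp=\int P(e^{is})e^{-i(j+1/2)s}\,d\nu(s).$$
Summing over $j$ gives
$$(1-\varepsilon)e^{-i(n-1)x/2}\,t^\sharp(e^{ix})=\int e^{-ins/2}P(e^{is})\,\frac{\sin(n(x-s)/2)}{\sin((x-s)/2)}\,d\nu(s).$$
The quotient of sines is positive, since $|x-s|<2\pi/n$. The factor $e^{-ins/2}P(e^{is})$ has positive real part, since $(\Phi_B(\theta)-2\theta)/4<\pi/2$. Hence $t(e^{ix})\ne0$.

Now let $z=e^{ix}$ with $\theta<x<2\pi-\theta$. Formula (15) gives
$$\frac1{R(z)}=\int\frac{e^{is/2}\,d\nu(s)}{1-ze^{is}},\qquad\frac{P^\sharp(z)}{R(z)}-t(z)=z^n\int P(e^{is})\frac{e^{is/2}\,d\nu(s)}{1-ze^{is}}.$$
These identities hold in $\mathbb D$ by comparison of Taylor coefficients, and at $e^{ix}$ by continuity. The kernel $e^{is/2}/(1-ze^{is})$ is a constant multiple of the positive function $1/\sin((x+s)/2)$.

If $t(z)=0$, then $z^{-n}P^\sharp(z)$ is therefore a positively weighted average of $P(e^{is})$ over $|s|\le\theta$. By (18), this average has modulus $\sqrt K$, while $|P|\le\sqrt K$ on the arc. This forces $P$ to be constant on the arc, a contradiction.

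*Step 3: continuation in $\theta$.* Call a pair $(\theta,\varepsilon)$ *regular* if all zeros of $P$ lie in $\mathbb D$ and $\Phi_B(\theta)<2\pi$. This is an open condition, and it holds whenever $\theta=0$. Fix $0<\varepsilon<1$ and define
$$\theta_*=\sup\{\theta\in[0,\theta_0]:(\theta',\varepsilon)\text{ is regular for all }0\le\theta'\le\theta\}>0.$$

At $\theta_*$ the zeros of $P$ are still in $\mathbb D$. Indeed, by (18), a zero on $\mathbb T$ would lie in the open arc $|s|<\theta_*$. As $\theta\uparrow\theta_*$, a zero approaching that point would contribute $2\pi-o(1)$ to $\Phi_B(\theta)-2\theta$. This contradicts regularity. By continuity, $\Phi_B(\theta_*)\le2\pi$.

Choose $0<\theta'<\min(\theta_*,\pi/(2n))$ so small that $(\theta',\delta)$ is regular for all $0\le\delta\le\varepsilon$. At $(\theta',0)$ we have $P=z^n$ and $t=\sum_{j<n}L_jz^j$. By (15), these coefficients are positive and decreasing. By the Eneström–Kakeya theorem, $t$ has no zero in $\mathbb D$.

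Move from $(\theta',0)$ to $(\theta',\varepsilon)$ and then to $(\theta_*,\varepsilon)$. By Step 2, no zero of $t$ meets $\mathbb T$ along this path. Hence at $(\theta_*,\varepsilon)$ the polynomial $t$ has no zeros in $\overline{\mathbb D}$.

*Step 4: the certificate.* Work at $(\theta_*,\varepsilon)$. By (17), the formula
$$(1-\varepsilon^2)z^nq=Pt+\varepsilon P^\sharp t^\sharp$$
defines a polynomial $q$ of assigned degree $n-1$. By Rouché's theorem, the right side has exactly $n$ zeros in $\mathbb D$ and none on $\mathbb T$. So $q$ has no zeros in $\overline{\mathbb D}$.

Reflection gives $(1-\varepsilon^2)q^\sharp=P^\sharp t^\sharp+\varepsilon Pt$. Therefore $z^nq-\varepsilon q^\sharp=Pt$. This is (3), and it also shows that $\|S_B^n\|\le\varepsilon$.

By (18),
$$(1-\varepsilon^2)z^nR^2qt=Kz^nP^\sharp+P\big(R^2t^2-(P^\sharp)^2\big).$$
The last bracket is divisible by $z^n$, by (17). Hence $(1-\varepsilon^2)R^2qt\equiv KP^\sharp\pmod P$.

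Take $\sigma(z,\zeta)=2c-z-\bar\zeta$, so that $Q=-R^2$. Then (4) holds with $d=n-1$ and the constant $p=(\varepsilon(1-\varepsilon^2)/K)^{1/2}$. Lemma 6 gives $\sigma[S_B]\ge0$. By Lemma 3,
$$M_n(\varepsilon)\le\cos\theta_*.$$

*Step 5: equality.* The product $B_1=(z^n-\varepsilon)/(1-\varepsilon z^n)$ belongs to $\mathcal B(z^n,\varepsilon)$. The Poisson kernel has mean one and is strictly decreasing in $|s|$ on $[0,\pi]$, so
$$\Phi_{B_1}(\theta_0)=2\theta_0+\int_{-n\theta_0}^{n\theta_0}\frac{1-\varepsilon^2}{|e^{is}-\varepsilon|^2}\,ds>2\pi.$$
Thus $M_n(\varepsilon)>\cos\theta_0$, and Step 4 forces $\theta_*<\theta_0$.

Since regularity is an open condition, we must have $\Phi_B(\theta_*)=2\pi$. By Lemma 6, $w(S_B)\ge\cos\theta_*$. Hence $M_n(\varepsilon)=\cos\theta_*$, and $S_B$ is extremal. By (19), $J>0$ on $[0,\theta_*)$ and $J(\theta_*,\varepsilon)=0$. So $\theta_*$ is the smallest positive zero of $\Delta_n$. ∎

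### Proof of (c)

By (a), (b) and $\theta_*<\theta_0$, we have $\theta_*\to\theta_0$ as $\varepsilon\to0$. Since $J(\theta,0)=\cos((n+1)\theta/2)$,
$$\partial_\theta J(\theta_0,0)=-\frac{n+1}2.$$
At $(\theta_0,0)$, relation (17) gives $\partial_\varepsilon P\equiv-Rt^\sharp\pmod{z^n}$, where $t=\sum_{j<n}L_jz^j$. We also have
$$\cos\big((k-\tfrac{n-1}2)\theta_0\big)=\sin((n-k)\theta_0),\qquad\frac{\sin\theta_0}{R(z)^2}=\sum_{l\ge0}\sin((l+1)\theta_0)z^l.$$
Writing $[z^k]$ for the $k$th Taylor coefficient, we obtain
$$\partial_\varepsilon J(\theta_0,0)=-\sin\theta_0\,[z^{n-1}]\frac{t^\sharp}{R}=-\sin\theta_0\sum_{j<n}L_j^2.$$
The implicit function theorem gives
$$\theta_*=\theta_0-\varepsilon\,\frac{2\sin\theta_0}{n+1}\sum_{j<n}L_j^2+O(\varepsilon^2),$$
and (c) follows. ∎

By (15), $|L_j|\le1$ for all $j$, and $L_j(\cos\theta_0)\ge\frac12$ when $j+\frac12\le\frac{n+1}3$. So the coefficient of $\varepsilon$ in (c) is comparable to $n^{-2}$, as claimed in §1.

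### Proof of (d)

For $n=2$,
$$\Delta_2=\cos\frac\theta2\,\det\begin{pmatrix}1&\varepsilon&\varepsilon c\\c&1&\varepsilon\\1&1&2c-1\end{pmatrix}=-\cos\frac\theta2\,\big(\varepsilon c^2-2c+1+\varepsilon-\varepsilon^2\big).$$
The larger root of the quadratic exceeds $1$. Therefore
$$M_2(\varepsilon)=\frac{1-(1-\varepsilon)\sqrt{1+\varepsilon}}{\varepsilon}=1-\frac{1-\varepsilon}{1+\sqrt{1+\varepsilon}}.$$
Apply this to $T/\|T\|$ with $\varepsilon=\|T^2\|/\|T\|^2$. The case $\varepsilon=0$ follows by a limit, and the case $\varepsilon=1$ is trivial.

For $0<\varepsilon<1$, the extremal $2\times2$ compressed shift has norm one. Its square has norm exactly $\varepsilon$, because $M_2$ is strictly increasing. For $\varepsilon=0$ and $\varepsilon=1$, equality holds for the nilpotent Jordan block and the identity, respectively. ∎
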